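\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MCdg}{MC_{dg}}
\DeclareMathOperator{\PerfII}{Perf^{\mathrm{II}}}
\newcommand{\Harr}{\check{\mathrm H}\mathrm{arr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lc}{\mathcal L^c}

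\begin{document}
\begin{abstract}
For an arbitrary differential graded Lie coalgebra in characteristic zero, the coderived category of all comodules is shown to be Quillen equivalent to the contraderived category of the Chevalley--Eilenberg algebra. In particular, Lie coalgebra cohomology is always a derived functor. It is deduced that every augmented commutative differential graded algebra is Maurer--Cartan equivalent to the Chevalley--Eilenberg algebra of its extended Harrison Lie coalgebra. This gives a global Koszul duality between commutative algebras and Lie coalgebras.
\end{abstract}
\title{Global Koszul duality for Lie coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B62, 17B56, 18N40}
\keywords{Lie coalgebra, comodule, Koszul duality, Maurer--Cartan equivalence}
\maketitle
\tableofcontents

\section{Introduction}
The Chevalley--Eilenberg algebra $\CE(\g)$ of a differential graded (dg) Lie coalgebra $\g$ has three classical incarnations. It is the standard complex of a finite-dimensional Lie algebra, a Sullivan model of a topological space, and the Gelfand--Fuks complex of a Lie algebra of formal vector fields. Koszul duality for Lie coalgebras, as developed in \cite{LM}, is adapted to the second of these, where $\g$ is conilpotent. In the first case $\g$ is usually not conilpotent. In the third it is not even locally finite, i.e.\ a union of finite-dimensional subcoalgebras.

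The duality between $\g$-comodules and $\CE(\g)$-modules was taken up by Chuang, Lazarev, Sheng and Tang \cite{CLST}, with the aim of recognizing Lie coalgebra cohomology as a derived functor. They achieved this for locally finite comodules over a conilpotent $\g$, and obtained a Quillen equivalence when $\g$ is also non-negatively graded \cite[Theorems 4.13, 4.18]{CLST}. A companion result treats cofibrant commutative algebras \cite[Theorem 5.5]{CLST}. The dual of $\mathfrak{sl}_2$ and the polynomial de Rham algebra of a line show that, in their framework, neither hypothesis on $\g$ can be omitted.

The associative theory has no such restrictions. The module-comodule correspondence holds for all dg coalgebras \cite{Posi} and all dg algebras \cite{GL}. Using the extended bar construction of \cite{AJ}, Booth and Lazarev \cite{BL} went on to construct a \emph{global} Koszul duality between algebras and arbitrary coalgebras. In it, quasi-isomorphisms are replaced by the finer \emph{Maurer--Cartan (MC) equivalences}, which preserve flat connections together with their cohomology. They asked whether a global duality exists for other types of algebras, noting that new ideas would be needed. The case of cocommutative coalgebras and Lie algebras, where every coalgebra splits into conilpotent ones, was treated by Mallon and Wang \cite{MW}. Among the classical cases, this leaves Lie coalgebras and commutative algebras.

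In this paper we solve both problems. The key is to give up local finiteness, for comodules and for Lie coalgebras alike. This possibility does not exist in the coassociative setting, where local finiteness is automatic.

Our first main result, Theorem \ref{thm:modules}, holds for \emph{every} dg Lie coalgebra $\g$. It states that $\CE(\g,-)$ is a Quillen equivalence from the coderived category of all $\g$-comodules to the contraderived category of $\CE(\g)$. The latter is the homotopy category of dg modules that are free as graded modules. There is no assumption of conilpotency, local finiteness or boundedness of the grading. Consequently, the Chevalley--Eilenberg complex of any comodule over any Lie coalgebra computes a derived functor (Corollary \ref{cor:derived}). For duals of ordinary finite-dimensional Lie algebras this recovers a result of Positselski \cite[Example 6.6]{Posi}. For conilpotent comodules, see \cite[Appendix D]{Psemi} and \cite{CLST}.

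Our second main result, Theorem \ref{thm:global}, holds for \emph{every} augmented commutative dg algebra $A$. Let $\Harr(A)$ be the Harrison construction formed with the full cofree Lie coalgebra. We prove that the counit $\CE(\Harr(A))\to A$ is an MC equivalence. It follows that dg Lie coalgebras model the $\infty$-category of augmented commutative dg algebras up to MC equivalence. Locally finite Lie coalgebras do not suffice for such resolutions, even when $A$ is three-dimensional (Proposition \ref{prop:lf}). As in \cite{MW}, the duality is an equivalence of $\infty$-categories; the model structure of \cite{BL} does not restrict to commutative algebras (Remark \ref{rem:model}). Applied to the de Rham algebra of a manifold, the theorem gives a Lie coalgebra whose Chevalley--Eilenberg complexes compute cohomology with coefficients in all $\infty$-local systems of finite rank (Corollary \ref{cor:manifold}).

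Without conilpotency, the usual filtration arguments are unavailable. We use instead the open subalgebras of the Lie algebra $\g^*$, which are familiar from the theory of transitive Lie algebras \cite{Gui}. Although $\g$ need not have any nonzero finite-dimensional subcoalgebras, $\CE(\g)$ is always the union of the relative cochain algebras of these subalgebras. This reduces the duality to a Poincar\'e lemma on finite-dimensional formal homogeneous spaces.

The paper is organized as follows. Conventions are fixed in Section \ref{sec:not}. Section \ref{sec:prelim} contains the facts that we need about comodules, and two criteria for contractibility. Koszul duality for comodules is proved in Section \ref{sec:I}. Section \ref{sec:II} is devoted to cofree Lie coalgebras, global Koszul duality and $\infty$-local systems.

\section{Notation and conventions}\label{sec:not}
The ground field $\kk$ has characteristic zero. Gradings are cohomological and indexed by $\mathbb Z$, and $(\Sigma V)^i=V^{i+1}$. Subspaces are graded and bases are homogeneous. We write $\Hom$ for the graded space spanned by homogeneous maps, $V^*=\Hom(V,\kk)$, and $S(V)$ for the graded symmetric algebra. Products and power series are formed degreewise. The symbol $\pm$ stands for a sign fixed by the Koszul rule. From now on algebras, coalgebras, modules and comodules are dg. We call them \emph{graded} when the differential is absent or forgotten.

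We use derived categories of the second kind in the sense of Becker. A comodule $J$ is \emph{graded-injective} if its underlying graded comodule is injective. A comodule $M$ is \emph{coacyclic} if the complex of comodule maps from $M$ to any such $J$ is acyclic. Dually, a module $N$ over an algebra $C$ is \emph{contraacyclic} if $\Hom_C(P,N)$ is acyclic for every graded-projective module $P$. The \emph{coderived} and \emph{contraderived} categories are the quotients of the homotopy categories by these two classes of objects.

Both come from model structures, see \cite[Proposition 1.3.6]{Bec} and \cite{PS1}. For comodules, cofibrations are injections and weak equivalences are maps with coacyclic cone. For modules, cofibrations are injections with graded-projective cokernel and weak equivalences are maps with contraacyclic cone.

A \emph{twisted module} is a module whose underlying graded module is free. We denote by $\PerfII(A)$ the dg category of twisted $A$-modules that are homotopy retracts of finitely generated twisted modules.

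\section{Lie coalgebras, their comodules and open subalgebras}\label{sec:prelim}
In this section and the next, $\g$ is an arbitrary Lie coalgebra, $L=\g^*$ is its dual Lie algebra, and $U$ is the ordinary, uncompleted enveloping algebra of $L$.

\subsection{Open subalgebras}
A subspace of $L$ is \emph{open} if it is the annihilator of a finite-dimensional subspace of $\g$. A linear map $L\to M$ belongs to $\g\otimes M$ exactly when it vanishes on an open subspace. Hence $\g$-comodules are the same as \emph{discrete} $L$-modules, those in which every element is annihilated by an open subspace. They form a Grothendieck category closed under tensor products, and $\g$ itself is one of them. A comodule is \emph{finitely generated} if it is so over $U$. It may then still be infinite-dimensional.

\begin{lem}\label{lem:open}\hfill
\begin{enumerate}
\item Every open subspace of $L$ contains an open (dg) subalgebra.
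\item If $H$ is an open subalgebra, then $U_H:=U/UH$ is a comodule.
\item A finitely generated comodule $T$ is a union of finite-dimensional subcomplexes $T_0\subset T_1\subset\ldots$ with $T_{i+1}=T_i+LT_i$. The associated graded space $\gr T$ is a finitely generated module over $S(L/H)$ for some open subalgebra $H$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Any finite-dimensional subspace of $\g$ lies in a finite-dimensional subcomplex $E$. Let $H$ consist of those $x\in L$ that vanish on $E$ and act on $E$ by zero. This subspace is open and is preserved by $d$. If $x,y\in H$ and $e\in E$, then $[x,y]e=0$ and $\langle [x,y],e\rangle=\pm\langle y,xe\rangle=0$. So $H$ is a subalgebra.

(2) In any $L$-module, the elements with open annihilator form a submodule. Indeed, $x(ym)=[x,y]m\pm y(xm)$, and $\operatorname{ad}y$ is continuous. In $U_H$ this submodule contains the generator.

(3) Let $T_0$ be a finite-dimensional generating subcomplex. Since $T$ is discrete, each $T_i$ is finite-dimensional. The $S(L)$-module $\gr T$ is generated by $T_0$. An open subalgebra annihilating $T_0$ therefore annihilates all of $\gr T$.
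\end{proof}

\subsection{Cofree comodules}
For a graded vector space $V$, put
\[
\OO(V):=\varinjlim_H\Hom(U_H,V)\subset\Hom(U,V),
\]
where $H$ runs through open subalgebras and $L$ acts by right translations. This is the largest discrete submodule of the coinduced module $\Hom(U,V)$. Evaluation at $1\in U$ thus gives an isomorphism
\begin{equation}\label{eq:cofree}
\Hom_\g(M,\OO(V))\cong\Hom(M,V)
\end{equation}
for every graded comodule $M$. In particular, $\OO(V)$ is injective. These comodules will take over the role played in \cite{CLST} by cofree comodules over the universal enveloping coalgebra.

\subsection{Two criteria for contractibility}
The arguments in this subsection are known, cf.\ \cite[Section 3.11]{Posi} for the first and \cite{PS2} for the second.

\begin{lem}\label{lem:inj}
Let $J$ be a graded-injective comodule such that $\Hom_\g(T,J)$ is acyclic for every finitely generated comodule $T$. Then $J$ is contractible.
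\end{lem}
\begin{proof}
By Zorn's lemma there is a maximal pair consisting of a subcomodule $M\subset J$ and a null-homotopy $s:M\to J$ of the inclusion. If $M\neq J$, choose a subcomodule $M'\supsetneq M$ with $M'/M$ finitely generated, and extend $s$ to a graded comodule map $s':M'\to J$. The difference between the inclusion and $ds'+s'd$ is a closed map $M'/M\to J$, so it has the form $dt+td$. The pair $(M',s'+t)$ contradicts maximality.
\end{proof}

\begin{lem}\label{lem:proj}
Let $P$ be a graded-projective module over a commutative algebra $C$. If $N\otimes_CP$ is acyclic for every finitely presented $C$-module $N$, then $P$ is contractible.
\end{lem}
\begin{proof}
Adjoin to $C$ an element $\partial$ of degree $1$ with $\partial^2=0$ and $[\partial,c]=dc$. Then $C$-modules are the same as graded $C[\partial]$-modules, and $N\otimes_{C[\partial]}P$ is the cokernel of the differential of $N\otimes_CP$. The functor $-\otimes_CP$ is exact, and by passing to filtered colimits we see that all its values are acyclic. On acyclic complexes, the cokernel of the differential is an exact functor. Hence $P$ is flat over $C[\partial]$.

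The middle term of the exact sequence
\[
0\to\Sigma^{-1}P\to C[\partial]\otimes_CP\to P\to0
\]
is projective and contractible, and the outer terms are isomorphic as ungraded modules. By a theorem of Benson and Goodearl \cite[Theorem 2.5]{BG}, a flat module that has a projective self-extension is projective. So the sequence splits, and $P$ is contractible.
\end{proof}

\section{Koszul duality I: arbitrary Lie coalgebras}\label{sec:I}
Put $C=\CE(\g)$. Its underlying graded algebra is $\bigoplus_nC^{(n)}$, where $C^{(n)}=S^n(\Sigma^{-1}\g)$. We call $n$ the \emph{weight}. For an open subalgebra $H$, we denote by $H^\perp\subset C^{(1)}$ its annihilator.

\subsection{Bar-cobar adjunction}
Let $\{e_a\}$ be a basis of $C^{(1)}$, let $e^a\in L$ be the dual elements, and let $\xi=\sum\pm e_a\otimes e^a$ be the canonical MC element. The Chevalley--Eilenberg complex of a comodule $M$ is the twisted $C$-module
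\[
F(M):=\CE(\g,M)=(C\otimes M,\ d_C\otimes1+1\otimes d_M+\xi).
\]
For a $C$-module $N$, the complex $\Hom_C(F(M),N)$ is $\Hom(M,N)$ with the differential
\begin{equation}\label{eq:diff}
(D\varphi)(m)=d_N\varphi(m)\pm\varphi(dm)+\sum_a\pm e_a\varphi(e^am).
\end{equation}
The sum is finite for each $m$.

\begin{defi}
The \emph{bar construction} of a $C$-module $N$ is
\[
B(N):=\varinjlim_H\Hom_C(F(U_H),N).
\]
\end{defi}
The underlying graded space of $B(N)$ is $\OO(N)$. The last term of (\ref{eq:diff}) commutes with right translations, so $B(N)$ is a graded-injective comodule. Evaluating at $1$ shows that (\ref{eq:cofree}) is an isomorphism of complexes
\begin{equation}\label{eq:adj}
\Hom_\g(M,B(N))\cong\Hom_C(F(M),N).
\end{equation}
Thus $B$ is right adjoint to $F$. The counit $\varepsilon:FB(N)\to N$ sends $c\otimes\varphi$ to $c\varphi(1)$.

\subsection{Leading terms and the unit}
For comodules $T$ and $M$, consider the complexes
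\[
X'(T,M):=\bigoplus_n\Hom(T,C^{(n)}\otimes M)\ \subset\ X(T,M):=\Hom_C(F(T),F(M))=\Hom(T,C\otimes M).
\]
Their differential is $D=D_0+D_1$, where $D_0$ comes from the internal differentials and preserves weight, while $D_1$ raises weight by one.

Suppose that $T$ is finitely generated and filtered as in Lemma \ref{lem:open}, with $T_i=0$ for $i<0$. If $\varphi\in X(T,M)$ vanishes on $T_{i-1}$, it has a \emph{leading term} $\bar\varphi:\gr_iT\to C\otimes M$. By (\ref{eq:diff}), $D_0\varphi$ vanishes on $T_{i-1}$, and the restriction of $D_1\varphi$ to $T_{i-1}$ is $\delta\bar\varphi$, where
\[
\delta:\Hom(\gr_iT,C\otimes M)\to\Hom(\gr_{i-1}T,C\otimes M),\qquad(\delta\bar\varphi)(t)=\sum_a\pm e_a\bar\varphi(e^at).
\]

\begin{lem}\label{lem:delta}
There is an integer $\rho\geq0$ such that this complex is exact at $\Hom(\gr_iT,C\otimes M)$ for all $i>\rho$. If $T=U_H$ and $T_0=\kk\cdot1$, then one can take $\rho=0$, and the image of $\delta$ in $\Hom(\gr_0T,C\otimes M)=C\otimes M$ is $H^\perp C\otimes M$.
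\end{lem}
\begin{proof}
Let $H$ annihilate $\gr T$, and choose the basis $\{e_a\}$ so that it contains a basis of $H^\perp$. Only these elements contribute to $\delta$. So our complex is the tensor product of $\bigoplus_i\Hom(\gr_iT,S(H^\perp))$ with the vector space $S(C^{(1)}/H^\perp)\otimes M$.

For $T=U_H$ we have $\gr T=S(L/H)$ by the PBW theorem. The first factor is then the polynomial de Rham complex of $L/H$, whose cohomology is $\kk$. This gives the second claim.

In general, the odd part of $L/H$ generates a nilpotent ideal of $S(L/H)$. Filtering by its powers, we may replace $\gr T$ by a finitely generated graded module $Q$ over the polynomial ring on the even part of $L/H$. Up to tensoring with a vector space, we then obtain the graded dual of the Koszul complex computing $\operatorname{Tor}(Q,\kk)$ over this ring. This $\operatorname{Tor}$ is finite-dimensional, so only finitely many $i$ contribute to it.
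\end{proof}

\begin{prop}\label{prop:ext}
For all graded comodules $T$ and $M$, the $n$th cohomology of the complex $(\Hom(T,C^{(\bullet)}\otimes M),D_1)$ is $\Ext^n(T,M)$, taken in the category of all graded comodules.
\end{prop}
\begin{proof}
By (\ref{eq:cofree}), it suffices to prove that the complex of injectives $(\OO(C^{(\bullet)}\otimes M),D_1)$ is a resolution of $M$. The cocycles in $\Hom(U_H,M)$ are the comodule maps. They form the space $M^H$, and the union of these spaces is $M$.

Let $\varphi\in\Hom(U_H,C^{(n)}\otimes M)$ be a cocycle with $n\geq1$. After shrinking $H$, we have $\varphi(1)\in H^\perp C\otimes M$. Put $T=U_H$. By Lemma \ref{lem:delta}, there is $\psi_0$ vanishing on $T_0$ such that $\varphi-D_1\psi_0$ vanishes on $T_0$. The leading term of this new cocycle is $\delta$-closed, hence $\delta$-exact. Continuing, we find $\psi_i$ of weight $n-1$ vanishing on $T_i$ such that $\varphi-D_1(\psi_0+\ldots+\psi_i)$ vanishes on $T_i$. The sum $\psi=\sum_i\psi_i$ is finite on each element of $T$, and $\varphi=D_1\psi$.
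\end{proof}

\begin{lem}\label{lem:bounded}
If $T$ is finitely generated, then $X'(T,M)\to X(T,M)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
We show that the quotient is acyclic. Let $\varphi\in X(T,M)$ satisfy $D\varphi\in X'(T,M)$, and write $\varphi^{(n)}$ for its component of weight $n$. Choose $r$ so that all values of $D\varphi$, and the values of $\varphi$ on $T_\rho$, have weights at most $r$.

Suppose that, for some $i>\rho$, all $\varphi^{(n)}$ with $n>r$ vanish on $T_{i-1}$. This holds for $i=\rho+1$. Restricting the equation $D_0\varphi^{(n+1)}+D_1\varphi^{(n)}=0$ to $T_{i-1}$, we see that the leading terms of these components are $\delta$-closed. Only finitely many of them are nonzero, since $\dim T_i<\infty$. By Lemma \ref{lem:delta}, there is $\psi_i\in X'(T,M)$ vanishing on $T_i$ such that the components of $\varphi-D\psi_i$ of weight greater than $r$ vanish on $T_i$.

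Replacing $\varphi$ by $\varphi-D\psi_i$ does not change $D\varphi$, so we can repeat the step with $i+1$. The sum $\psi=\sum_i\psi_i$ is finite on each element of $T$, and so lies in $X(T,M)$. For the original $\varphi$, the element $\varphi-D\psi$ has weights at most $r$.
\end{proof}

\begin{prop}\label{prop:unit}
For a graded-injective comodule $J$, the unit $J\to BF(J)$ is a homotopy equivalence.
\end{prop}
\begin{proof}
Let $T$ be finitely generated. By Proposition \ref{prop:ext}, the differential $D_1$ is exact on $X'(T,J)/\Hom_\g(T,J)$. The top weight component of a $D$-cocycle in this quotient can therefore be removed by subtracting a $D$-boundary. By induction, the quotient is acyclic. With Lemma \ref{lem:bounded}, this shows that
\[
\Hom_\g(T,J)\to X(T,J)=\Hom_\g(T,BF(J))
\]
is a quasi-isomorphism. Now apply Lemma \ref{lem:inj} to the cone of the unit.
\end{proof}

\subsection{Relative cochains and the counit}
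For a comodule $M$ and an open subalgebra $H$, the usual complex of cochains relative to $H$ is the subcomplex
\[
F(M)_H:=(S(H^\perp)\otimes M)^H\subset F(M).
\]
The $L$-module $C\otimes M$ is discrete, and each of its elements involves finitely many generators of $C$. It follows that
\begin{equation}\label{eq:union}
F(M)=\bigcup_HF(M)_H.
\end{equation}
In particular, $C$ is the directed union of its dg subalgebras $C_H:=F(\kk)_H$.

The convolution product, defined by the coproduct of $U$, makes $B(C)$ a commutative algebra in comodules. Indeed, left and right translations by elements of $L$ are derivations of this product. For a $C$-module $P$, the comodule $B(P)$ is likewise a $B(C)$-module. Fix $H$ and put
\[
\mathcal A:=FB(C)_H,\qquad Y:=FB(P)_H.
\]
Then $\mathcal A$ is a commutative algebra containing $C_H=C_H\otimes1$, and $Y$ is an $\mathcal A$-module. The counit $\varepsilon$ is multiplicative, and its restriction to $C_H$ is the inclusion into $C$. The maps $U\to P$ that factor through the augmentation form a subcomplex $P\subset Y$ of \emph{constants}, on which $\varepsilon$ is the identity.

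We now introduce coordinates, as is customary for coinduced modules \cite{Bla}. Choose a graded complement $W$ to $H$ in $L$. Symmetrization embeds $S(W)$ into $U$ as a graded subcoalgebra, and $U=S(W)\otimes U(H)$ by the PBW theorem. Thus $\Hom(U_H,P)=P[[y]]$, where $y=(y_1,\ldots,y_m)$ is a basis of $W^*$. We regard the $y_j$ as elements of $\mathcal A$. Let $D$ denote the differentials of $\mathcal A$ and $Y$.

\begin{lem}\label{lem:coord}\hfill
\begin{enumerate}
\item Let $\eta_1,\ldots,\eta_m\in(H^\perp\otimes\OO(\kk))^H$ be elements whose values at $1\in U$ form a basis of $H^\perp$. Then multiplication gives an isomorphism $Y\cong P[[y]]\otimes S(\eta_1,\ldots,\eta_m)$.
\item Multiplication also gives $Y\cong P[[y]]\otimes S(Dy_1,\ldots,Dy_m)$. This identifies $Y$ with the formal de Rham complex with coefficients in the complex $P$, and $\varepsilon$ with setting all $y_j$ and $Dy_j$ to zero.
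\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $V=S^n(H^\perp)$. An element of $(V\otimes\Hom(U,P))^H$ is an $H$-equivariant map $U\to V\otimes P$, and is freely determined by its restriction to $S(W)$. It lies in $V\otimes\OO(P)$, because it vanishes on $UH'$ whenever the open subalgebra $H'\subset H$ acts trivially on $V$. Hence restriction is an isomorphism $Y\cong S(H^\perp)\otimes P[[y]]$. It respects products, since $S(W)$ is a subcoalgebra. It takes the $\eta_j$ to a basis of the free $\kk[[y]]$-module $H^\perp\otimes\kk[[y]]$, and (1) follows.

(2) The weight one components $\sum_a\pm e_a\otimes e^ay_j$ of the elements $Dy_j$ satisfy the assumption of (1). The remaining components have weight zero, so a triangular substitution gives the required isomorphism. The operator $D$ obeys the Leibniz rule and agrees with $d_P$ on constants. It lowers the order of vanishing in $y$ by at most one, so it can be applied to power series term by term. Finally, $\varepsilon(y_j)=0$, and therefore $\varepsilon(Dy_j)=0$.
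\end{proof}

By the Poincar\'e lemma, $\varepsilon:Y\to P$ is a quasi-isomorphism. The usual homotopy is not $C_H$-linear, however, and we need a stronger statement.

\begin{prop}\label{prop:counit}
For a graded-projective $C$-module $P$, the counit $FB(P)\to P$ is a homotopy equivalence.
\end{prop}
\begin{proof}
By Lemma \ref{lem:proj}, applied to the cone, it suffices to prove that $N\otimes_C\varepsilon$ is a quasi-isomorphism for every finitely presented $C$-module $N$.

Step 1: reduction to relative cochains. Since $C[\partial]=\bigcup_HC_H[\partial]$, we have $N=N_H\otimes_{C_H}C$ for some $H$ and some finitely presented $C_H$-module $N_H$. A finite presentation of the underlying graded module of $N_H$ has coefficients in $R=S(E)$ for a finite-dimensional $E\subset C^{(1)}$. After shrinking $H$, we may assume that $E\subset C_H$. Then, forgetting differentials,
\[
N_H\otimes_{C_H}-\ =\ N_0\otimes_R-
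\]
for a finitely generated module $N_0$ over the noetherian graded algebra $R$. The same holds for all smaller $H$. By (\ref{eq:union}), it is enough to show that
\[
N_0\otimes_RY\to N_0\otimes_RP
\]
is a quasi-isomorphism for each such $H$. Here and below the differentials are those of $N_H\otimes_{C_H}-$.

Divide the coordinates $y$ into the even ones $x$ and the odd ones $\theta$, and put $w=D\theta$. The $w_j$ are even. By Lemma \ref{lem:coord}(2), $\varepsilon$ factors through the $\mathcal A$-module
\[
Z:=Y/(\theta,w)Y=P[[x]]\otimes\Lambda(Dx),
\]
and $Y/(\theta)Y=Z[w]$.

Step 2: the even coordinates. The filtration of $Z$ by the submodules $(x,Dx)^iZ$ is complete. The algebra $\mathcal A$ acts on its quotients through $\mathcal A/(y,Dy)=C$, that is, through $\varepsilon$. Hence there are isomorphisms of $C_H$-modules
\[
\gr^iZ\cong P\otimes S^i(x,Dx),
\]
where $C_H$ acts on $P$ in the given way. The complex $S^i(x,Dx)$ is acyclic for $i>0$.

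Each $\gr^iZ$ is projective over $R$, because $C$ is free over $R$. So $Z\cong\prod_i\gr^iZ$ as a filtered $R$-module. Since $R$ is noetherian, $Z$ is flat over $R$, and $N_0\otimes_R-$ commutes with this product. Thus $N_0\otimes_RZ$ has a complete filtration with quotients $(N_0\otimes_RP)\otimes S^i(x,Dx)$. It follows that $N_0\otimes_RZ\to N_0\otimes_RP$ is a quasi-isomorphism.

Step 3: the odd coordinates. In Lemma \ref{lem:coord}(1) we may choose the $\eta_j$ so that they include a basis of $E$. This shows that $Y$ is free over $R\otimes\Lambda(\theta)$. Put $Q=N_0\otimes_RY$, and consider its finite filtration by the subspaces $Q_p=(\theta)^pQ$. Then $DQ_p\subset Q_{p-1}$ and
\[
Q_p/Q_{p+1}\cong\Lambda^p(\theta)\otimes\bigl(N_0\otimes_RY/(\theta)Y\bigr).
\]
The maps $Q_p/Q_{p+1}\to Q_{p-1}/Q_p$ induced by $D$ form the Koszul complex of the sequence $w$.

The Koszul complex of $w$ on $Y/(\theta)Y=Z[w]$ is a resolution of $Z$ by free $R$-modules. As $Z$ is flat, it remains exact in positive degrees after tensoring with $N_0$. Therefore a cocycle in $Q_p$, with $p\geq1$, differs from a cocycle in $Q_{p+1}$ by an element of $DQ_{p+1}$. By induction, the subcomplex $Q_1+DQ_1=(\theta,w)Q$ is acyclic. The quotient by this subcomplex is $N_0\otimes_RZ$. So $Q\to N_0\otimes_RZ$ is a quasi-isomorphism, which completes the proof.
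\end{proof}

\subsection{Koszul duality for arbitrary comodules}
\begin{theorem}\label{thm:modules}
Let $\g$ be any Lie coalgebra. The functors $F=\CE(\g,-)$ and $B$ form a Quillen equivalence between all $\g$-comodules, with the coderived model structure, and all $\CE(\g)$-modules, with the contraderived model structure. More precisely:
\begin{enumerate}
\item the unit $M\to BF(M)$ and the counit $FB(N)\to N$ are weak equivalences for all $M$ and $N$;
\item $M$ is coacyclic if and only if $F(M)$ is contractible, and $N$ is contraacyclic if and only if $B(N)$ is contractible;
\item $F$ induces an equivalence from the coderived category of $\g$ to the homotopy category of all twisted $\CE(\g)$-modules.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:unit}, the graded-injective comodules are, up to homotopy equivalence, exactly those of the form $B(N)$. So by (\ref{eq:adj}), $M$ is coacyclic if and only if $\Hom_C(F(M),N)$ is acyclic for all $N$. This means that $F(M)$ is contractible. The other half of (2) follows in the same way from Proposition \ref{prop:counit}.

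The composite $F(M)\to FBF(M)\to F(M)$ is the identity, and the second map is a homotopy equivalence by Proposition \ref{prop:counit}. Hence $F$ takes the cone of the unit to a contractible module, and this cone is coacyclic by (2). The argument for the counit is dual. This proves (1).

By (2), both functors preserve weak equivalences, and $F$ clearly preserves cofibrations. Together with (1), this gives a Quillen equivalence. Finally, (3) follows from (1), (2) and Proposition \ref{prop:counit}.
\end{proof}

\begin{cor}\label{cor:derived}
For any Lie coalgebra $\g$ and any comodule $M$, the complex $\CE(\g,M)$ computes $\RHom(\kk,M)$ in the coderived category of $\g$. If $\g$ and $M$ are concentrated in degree zero, its $n$th cohomology is $\Ext^n(\kk,M)$ in the abelian category of all comodules.
\end{cor}
\begin{proof}
The comodule $BF(M)$ is a graded-injective replacement of $M$, and $\Hom_\g(\kk,BF(M))=F(M)$. The second claim is contained in Proposition \ref{prop:ext}.
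\end{proof}

\begin{example}
Let us revisit the two obstructions found in \cite[Examples 4.3, 4.16]{CLST}. If $L=\mathfrak{sl}_2$, the locally finite comodules form a semisimple category, which cannot account for $H^3(\mathfrak{sl}_2)$. Arbitrary comodules are arbitrary $\mathfrak{sl}_2$-modules, and among these $\Ext^3(\kk,\kk)=\kk$.

If $L$ is abelian with basis $u,du$, where $|u|=0$, then $C=\kk[z,dz]$ and comodules are modules over $\kk[u,du]$. Twisting $C$ by a polynomial $1$-form gives a module that need not come from a locally finite comodule. By Theorem \ref{thm:modules}, it always comes from a comodule. Here $\xi=\pm d(zu)$, so the equivalence may be viewed as a Fourier transform.
\end{example}

\begin{example}
Let $L$ be the Lie algebra of continuous derivations of $\kk[[z_1,\ldots,z_n]]$. Then $\CE(\g)$ is the Gelfand--Fuks complex, and the comodules are the modules in which every vector is annihilated by all vector fields vanishing to sufficiently high order. Theorem \ref{thm:modules} recovers the coderived category of these modules from the Gelfand--Fuks complex, even though all finite-dimensional comodules are trivial.
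\end{example}

\section{Koszul duality II: arbitrary commutative algebras}\label{sec:II}
\subsection{Cohomology of cofree Lie coalgebras}
The forgetful functor from graded Lie coalgebras to graded vector spaces has a right adjoint $\Lc$, cf.\ \cite{Mic}. This follows from the adjoint functor theorem, since the forgetful functor creates colimits and every Lie coalgebra is a union of countable-dimensional ones. We stress that $\Lc(V)$ is cofree among \emph{all} graded Lie coalgebras. Let $\pi:\Lc(V)\to V$ be the counit.

\begin{prop}\label{prop:cofree}
Let $\g=\Lc(V)$, and let $T$ be any graded $\g$-comodule. Consider the complex $(\Hom(T,C^{(\bullet)}),D_1)$.
\begin{enumerate}
\item Composition with $\Sigma^{-1}\pi$ identifies its cocycles of weight one with $\Hom(T,\Sigma^{-1}V)$.
\item It is exact in all weights $n\geq2$.
\end{enumerate}
\end{prop}
\begin{proof}
After shifting $T$, we may regard a homogeneous cochain of weight $n$ as a degree zero map $T\to\Lambda^n\g$. The coaction makes $\g\oplus T$ a Lie coalgebra, dual to the semidirect product $L\ltimes T^*$. We use the usual interpretation of $1$-cocycles and $2$-cocycles.

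(1) A map $c:T\to\g$ is a cocycle if and only if $(\mathrm{id},c):\g\oplus T\to\g$ is a map of Lie coalgebras. By the universal property, such maps correspond to linear extensions of $\pi$ to $\g\oplus T$.

(2) Adding a cocycle $c:T\to\Lambda^2\g$ to the cobracket of $\g\oplus T$ gives another Lie coalgebra containing $\g$. A linear extension of $\pi$ lifts to a retraction of this Lie coalgebra onto $\g$. The restriction of the retraction to $T$ has coboundary $\pm c$. So, by Proposition \ref{prop:ext}, $\Ext^2(T,\kk)=0$ for every $T$. This means that $\kk$ has injective dimension at most one. Hence $\Ext^n(T,\kk)=0$ for all $n\geq2$, and we apply Proposition \ref{prop:ext} again.
\end{proof}

\begin{rem}
Even for $T=\kk$, the passage from $n=2$ to $n>2$ uses comodules that are not locally finite. A related use of formal power series modules, to represent classes in $H^3$, appears in \cite{Wag}.
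\end{rem}

\subsection{Bar-cobar adjunction}
Let $A$ be an augmented commutative algebra with augmentation ideal $\bar A$. For a Lie coalgebra $\h$, maps of augmented algebras $\CE(\h)\to A$ are the same as MC elements of the convolution Lie algebra $\Hom(\h,\bar A)$.

Put $\g=\Lc(\Sigma\bar A)$, and let $\tau:\g\to\bar A$ be the map of degree one given by $\pi$. Coderivations of $\g$ are the cocycles of Proposition \ref{prop:cofree}(1) for $T=\g$. So there is a unique coderivation $d$ for which $\tau$ satisfies the MC equation. Differentiating this equation and using the Jacobi identity, we obtain $\tau d^2=0$. As $d^2$ is a coderivation, it vanishes.

\begin{defi}
The \emph{extended Harrison Lie coalgebra} of $A$ is $\Harr(A):=(\Lc(\Sigma\bar A),d)$.
\end{defi}
This construction is mentioned, but not studied, in \cite[Remark 5.2]{CLST}. If $f:\h\to\Harr(A)$ is a map of graded Lie coalgebras, then $df-fd$ is a cocycle for $T=\h$. It vanishes if and only if $\tau f$ is an MC element. Hence $\Harr$ is right adjoint to $\CE$. We denote the counit by
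\[
p:\CE(\Harr(A))\to A.
\]
It is surjective, and in weight one it equals $\Sigma^{-1}\pi$.

\begin{prop}\label{prop:kernel}
The kernel $K$ of $p$ is contraacyclic as a module over $C=\CE(\Harr(A))$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:modules}(2), we must show that $B(K)$ is contractible. By Lemma \ref{lem:inj} and (\ref{eq:adj}), it suffices to prove that $X(T,\kk)\to\Hom_C(F(T),A)$ is a quasi-isomorphism for every finitely generated comodule $T$. By Lemma \ref{lem:bounded}, we may replace this map with its restriction
\[
X'(T,\kk)\to\Hom_C(F(T),A).
\]
The restriction is still surjective, and we claim that its kernel is acyclic.

Let $\varphi$ be a cocycle in the kernel, with top weight $n$. Then $D_1\varphi^{(n)}=0$. If $n\geq2$, Proposition \ref{prop:cofree}(2) gives $\psi$ of weight $n-1$ with $D_1\psi=\varphi^{(n)}$. The map $p\psi$ takes values in $\bar A$. So by Proposition \ref{prop:cofree}(1) there is $\chi$ of weight one with $D_1\chi=0$ and $p\chi=p\psi$. Then $\psi-\chi$ lies in the kernel, and $\varphi-D(\psi-\chi)$ has weights less than $n$.

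We may thus assume that $n\leq1$. The equation $p\varphi=0$ now gives $\varphi^{(0)}=0$ and $p\varphi^{(1)}=0$. Since $D_1\varphi^{(1)}=0$, Proposition \ref{prop:cofree}(1) shows that $\varphi=0$.
\end{proof}

\subsection{Global Koszul duality}
We recall the weak equivalences of \cite{BL}. Let $\Gamma$ be a curved coassociative coalgebra and $A$ an algebra. Then $\Hom(\Gamma,A)$ is a curved algebra under convolution, with some curvature $h$. The dg category $\MCdg\Hom(\Gamma,A)$ has as objects the elements $x$ of degree one with $h+dx+x^2=0$. Its complex of morphisms from $x$ to $y$ is $\Hom(\Gamma,A)$ with the differential
\begin{equation}\label{eq:twist}
f\mapsto df+yf-(-1)^{|f|}fx.
\end{equation}

\begin{defi}
A map of algebras $A\to A'$ is an \emph{MC equivalence} if the functor $\MCdg\Hom(\Gamma,A)\to\MCdg\Hom(\Gamma,A')$ is a quasi-equivalence for every $\Gamma$. A map of Lie coalgebras $f$ is an \emph{MC equivalence} if $\CE(f)$ is one.
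\end{defi}
MC equivalences have the two-out-of-three property. Taking $\Gamma=\kk$ shows that an MC equivalence of algebras is a quasi-isomorphism.

\begin{theorem}\label{thm:global}\hfill
\begin{enumerate}
\item For every augmented commutative algebra $A$, the counit $\CE(\Harr(A))\to A$ is an MC equivalence.
\item For every Lie coalgebra $\g$, the unit $\g\to\Harr(\CE(\g))$ is an MC equivalence.
\item The functors $\CE$ and $\Harr$ induce mutually inverse equivalences between the $\infty$-categories obtained from all Lie coalgebras and from all augmented commutative algebras by inverting MC equivalences.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $C=\CE(\Harr(A))$ and fix $\Gamma$. We first show that every MC element $x\in\Hom(\Gamma,A)$ lifts to $\Hom(\Gamma,C)$. Write $x=x_0+\bar x$, with $x_0\in\Gamma^*$ and $\bar x\in\Hom(\Gamma,\bar A)$. Then $x_0$ is an MC element. Twisting by it turns $\Gamma$ into a coalgebra $\Gamma'$ without curvature, and $\bar x$ into an MC element of $\Hom(\Gamma',\bar A)$.

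As $A$ is commutative, $\bar x^2=\frac12[\bar x,\bar x]$ depends only on the cocommutator of $\Gamma'$. Thus $\bar x=\tau f$ for a map of Lie coalgebras $f:\Gamma'\to\Harr(A)$. Let $\tilde x$ be the composite of $f$ with the canonical MC element $\Harr(A)\to C$. Then $x_0+\tilde x$ is the required lift.

Now let $x,y\in\Hom(\Gamma,C)$ be MC elements, and put $P=C\otimes\Gamma$. Under the identification $\Hom(\Gamma,C)=\Hom_C(P,C)$, left convolution with $y$ and right convolution with $x$ are both induced by $C$-linear endomorphisms of $P$. Here we use the commutativity of $C$. So (\ref{eq:twist}) is induced by an operator $d_P$ on $P$ satisfying the Leibniz rule. Since (\ref{eq:twist}) squares to zero and $P$ is free, $d_P^2=0$. Thus $P$ is a twisted $C$-module.

The map induced by $p$ on the complex of morphisms from $x$ to $y$ is the surjection $\Hom_C(P,C)\to\Hom_C(P,A)$. Its kernel $\Hom_C(P,K)$ is acyclic by Proposition \ref{prop:kernel}. This proves (1).

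(2) Applying $\CE$ to the unit gives a section of the counit for $A=\CE(\g)$, so (2) follows from (1).

(3) The functor $\CE$ preserves MC equivalences by definition, and $\Harr$ preserves them by (1). By (1) and (2), the induced functors between the localizations are mutually inverse.
\end{proof}

\begin{rem}
This homotopy theory retains ordinary Lie theory. Suppose that a map $L'\to L$ of finite-dimensional Lie algebras in degree zero is dual to an MC equivalence. Taking matrix coalgebras for $\Gamma$, we see that restriction is an equivalence on finite-dimensional representations. By Ado's theorem, the map is injective. Its image is an $L'$-submodule of $L$, hence an $L$-submodule, i.e.\ an ideal. A faithful representation of the quotient has trivial restriction and is therefore trivial. So $L'\to L$ is an isomorphism. By contrast, up to quasi-isomorphism $\CE(\mathfrak{sl}_2^*)$ is an exterior algebra on one generator.
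\end{rem}

\subsection{Limits of the associative analogy}
Theorem \ref{thm:global}(1) has no locally finite version.

\begin{prop}\label{prop:lf}
Let $A$ have basis $1,a,b$, where $|a|=|b|=1$ and $ab=0$. There is no MC equivalence of augmented algebras $\CE(\g)\to A$ with $\g$ locally finite.
\end{prop}
\begin{proof}
Suppose that $f$ is one. The element $y=a\otimes E_{12}+b\otimes E_{21}$ of $A\otimes M_2(\kk)$ is MC. So there is an MC element $x\in\CE(\g)\otimes M_2(\kk)$ such that $f(x)$ is homotopy equivalent to $y$. As $A$ is connected, $f(x)$ is conjugate to $y$ under $GL_2(\kk)$, and we may assume that $f(x)=y$.

Let $\h\subset\g$ be any finite-dimensional subcoalgebra over which $x$ is defined, and let $\mathfrak z$ be the Lie algebra of degree zero cocycles in $\h^*$. The restriction of $f$ to $\CE(\h)$ is given by two elements $u,v\in\mathfrak z$, and factors through $\CE(\mathfrak z^*)$. The image of $x$ in $\CE(\mathfrak z^*)\otimes M_2(\kk)$ is a homomorphism $\mathfrak z\to\mathfrak{gl}_2$ sending $u,v$ to $E_{12},E_{21}$. Its image contains $\mathfrak{sl}_2$. By Levi's theorem, the inclusion $\mathfrak{sl}_2\to\mathfrak{gl}_2$ lifts to $\mathfrak z$.

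The resulting map $\CE(\h)\to\CE(\mathfrak{sl}_2^*)$ takes the cocycle $\tr(x^3)$ to a generator of $H^3(\mathfrak{sl}_2)$. So $\tr(x^3)$ is not exact in any such $\CE(\h)$, and hence not in their union $\CE(\g)$. This contradicts $H^3(A)=0$.
\end{proof}

\begin{rem}\label{rem:model}
The fibrations of \cite{BL} induce fibrations of the dg categories $\MCdg$. No model structure on augmented commutative algebras with MC equivalences as weak equivalences has this property. Indeed, let $A=\kk[u^{\pm1},du]$ with $|u|=0$, augmented at $u=1$, and let $A\to A^I\to A\times_\kk A$ be a path object. The invertible element $(1,u)$ is an isomorphism between the MC elements $0$ and $(0,-du/u)$. So the latter would lift to a cocycle in $A^I$. But the two projections $A^I\to A$ agree on cohomology, and $du/u$ is not exact.
\end{rem}

\subsection{Twisted modules and $\infty$-local systems}
\begin{cor}\label{cor:perf}
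Let $A$ be any augmented commutative algebra, and put $\g=\Harr(A)$ and $C=\CE(\g)$. The functor $M\mapsto A\otimes_C\CE(\g,M)$ identifies the thick subcategory of the coderived category of $\g$ generated by finite-dimensional comodules with $H^0(\PerfII(A))$. For $M$ in this subcategory, the map $\CE(\g,M)\to A\otimes_C\CE(\g,M)$ is a quasi-isomorphism.
\end{cor}
\begin{proof}
By Theorem \ref{thm:modules}(3), the functor is well defined, and morphisms in the coderived category are computed by $\Hom_C(F(M),F(M'))$. For finite-dimensional $M$ and $M'$, this complex surjects onto the corresponding complex over $A$. The kernel is $\Hom_C(F(M\otimes M'^*),K)$, which is acyclic by Proposition \ref{prop:kernel}. So the functor is fully faithful on the thick subcategory. Morphisms out of $\kk$ give the last claim.

A twisted module $A\otimes V$ with $\dim V<\infty$ is given by an MC element of $\Hom(\Gamma,A)$, where $\Gamma=\End(V)^*$. The lift constructed in the proof of Theorem \ref{thm:global} has weights zero and one, so it is a comodule structure on $V$. Thus all finitely generated twisted modules are in the image. Their homotopy retracts are too, since idempotents split in a triangulated category with direct sums.
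\end{proof}

Let $X$ be a connected smooth manifold and $\kk=\mathbb R$. By an \emph{$\infty$-local system of finite rank} we mean a complex of sheaves on $X$ whose total cohomology sheaf is locally constant of finite rank. By \cite[Section 8]{CHL}, their derived category is equivalent to $H^0(\PerfII(\Omega(X)))$, where $\Omega(X)$ is the de Rham algebra, and the constant sheaf corresponds to $\Omega(X)$. A base point makes $\Omega(X)$ augmented, and we put $\g_X=\Harr(\Omega(X))$. Corollary \ref{cor:perf} then takes the following form.

\begin{cor}\label{cor:manifold}
The derived category of $\infty$-local systems of finite rank on $X$ is equivalent to the thick subcategory of the coderived category of $\g_X$ generated by finite-dimensional comodules. If $\mathcal V$ corresponds to $M$, then $\CE(\g_X,M)$ computes $H^*(X,\mathcal V)$.\qed
\end{cor}

A functor to $\infty$-local systems was constructed in \cite[Section 5.3]{CLST} from the Sullivan minimal model of $X$. As observed there, it already misses the M\"obius bundle on the circle. The algebra $\CE(\g_X)$ is, like the minimal model, free as a graded commutative algebra, and it accounts for all local systems of finite rank, with no assumption on $\pi_1(X)$.

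\end{document}
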